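# The ideal bounding number: analytic versus coanalytic ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwela proved that $\mathfrak b(\mathcal I)\le\mathfrak d$ for every analytic ideal $\mathcal I$ and asked whether $\mathfrak d$ can be replaced by $\mathfrak b$. We prove that it can, even for every ideal that is Borel-separated from its dual filter. In contrast, there is a coanalytic ideal for which $\mathfrak b(\mathcal I)>\mathfrak d$ is consistent. This follows from a complete description of the cofinal types that coanalytic ideals produce. We also construct an $F_\sigma$ ideal with $\mathfrak b(\mathcal I)=\operatorname{add}(\mathcal N)$.

## 1. Introduction

Ideals are proper, live on countably infinite sets, and contain all finite sets. For an ideal $\mathcal I$ on $X$, let $\mathcal D_{\mathcal I}$ be the set of functions $f:X\to\omega$ all of whose fibres belong to $\mathcal I$. We abbreviate $\{x:f(x)>g(x)\}$ by $\{f>g\}$, and write $f\le_{\mathcal I}g$ if $\{f>g\}\in\mathcal I$.

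For a directed set $P$, let $\operatorname{add}(P)$ and $\operatorname{cof}(P)$ be the least sizes of an unbounded subset and of a cofinal subset. Put
$$\mathbb D(\mathcal I)=(\mathcal D_{\mathcal I},\ge_{\mathcal I}),\qquad \mathfrak b(\mathcal I)=\operatorname{add}\mathbb D(\mathcal I),\qquad \mathfrak d(\mathcal I)=\operatorname{cof}\mathbb D(\mathcal I).$$

A map $P\to Q$ is *Tukey* if preimages of bounded sets are bounded. If there is such a map, we write $P\le_TQ$. Then $\operatorname{add}(Q)\le\operatorname{add}(P)$ and $\operatorname{cof}(P)\le\operatorname{cof}(Q)$.

An ideal is *Borel-separated* if it is contained in a Borel set disjoint from its dual filter. Every analytic ideal is Borel-separated, by Lusin's separation theorem. We write $\mathcal J\le_K\mathcal I$ if some map pulls every member of $\mathcal J$ back to a member of $\mathcal I$. The ideals $\mathrm{Fin}^\alpha$, for $1\le\alpha<\omega_1$, are Katětov's iterated Fubini powers of $\mathrm{Fin}$, as in [Kw, §5].

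### Previously known results

* Filipów and Kwela [FK] proved $\aleph_1\le\mathfrak b(\mathcal I)\le\mathfrak c$ for every ideal. They proved $\mathfrak b(\mathcal I)\le\mathfrak b$ for coanalytic ideals with $\mathrm{Fin}^2\not\le_K\mathcal I$, a class containing all $\mathbf\Pi^0_4$ ideals.
* Kwela [Kw, §5] proved $\mathfrak b(\mathcal I)\le\mathfrak d$ whenever $\mathrm{Fin}^\alpha\not\le_K\mathcal I$ for some $\alpha$, and hence for all Borel-separated ideals. He left open whether $\mathfrak b$ is a bound for Borel-separated ideals. His Problem 1 asks whether an analytic ideal can consistently have $\mathfrak b(\mathcal I)>\mathfrak b$.
* Kwela [Kw, §4] showed that, consistently, some ideal has $\mathfrak b(\mathcal I)>\mathfrak d$. More follows from an earlier theorem of Shelah ([Sh1, VI.3]; see [Ma, Theorem 10.1]). In our notation it shows that every regular uncountable $\kappa\le\mathfrak c$ is $\mathfrak b(\mathcal I)$ for some maximal ideal. Neither construction provides a definable ideal.
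* The values $\aleph_1$ and $\mathfrak b$ are attained by $F_\sigma$ ideals [FK]. The value $\operatorname{add}(\mathcal M)$ is attained by a $\mathbf\Pi^0_3$ ideal [Kw, §3].

### New results

**Theorem A.**

1. If $\mathcal I$ is Borel-separated, in particular if it is analytic, then $\mathfrak b(\mathcal I)\le\mathfrak b$.
2. Suppose that $\mathcal I$ is analytic, or that $\mathcal I$ is coanalytic and $\mathrm{Fin}^\alpha\not\le_K\mathcal I$ for some $\alpha<\omega_1$. Then $(\omega^\omega,\le^*)\le_T\mathbb D(\mathcal I)$. Hence $\mathfrak b(\mathcal I)\le\mathfrak b$ and $\mathfrak d(\mathcal I)\ge\mathfrak d$.

This answers Kwela's Problem 1 negatively, in ZFC. The bound is optimal, since $\mathfrak b(\mathrm{Fin})=\mathfrak b$.

Call a strict partial order *$\sigma$-directed* if every countable subset has a strict upper bound.

**Theorem B.** Let $(P,<)$ be a $\sigma$-directed strict partial order with $P\subseteq2^\omega$. There is an ideal $\mathcal I$ such that $P$ is isomorphic to a cofinal subset of $\mathbb D(\mathcal I)$. If $P$ and $<$ are coanalytic, then $\mathcal I$ can be taken coanalytic.

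Conversely, the relation $\{f\le g\}\in\mathcal I$ is a $\sigma$-directed strict order on $\mathcal D_{\mathcal I}$ with the same bounded sets as $\mathbb D(\mathcal I)$. It is coanalytic when $\mathcal I$ is. So, up to Tukey equivalence, the orders $\mathbb D(\mathcal I)$ for coanalytic $\mathcal I$ are exactly the coanalytic $\sigma$-directed orders.

**Theorem C.**

1. There is a coanalytic ideal $\mathcal I$, defined in ZFC, for which $\mathfrak d=\aleph_1<\mathfrak b(\mathcal I)=\mathfrak c=\aleph_2$ is consistent.
2. There is a coanalytic ideal with $\mathfrak d(\mathcal I)=\aleph_1$.

Thus neither inequality in Theorem A(2) is provable for all coanalytic ideals, and neither is Kwela's weaker bound.

**Theorem D.** There is an $F_\sigma$ ideal with $\mathfrak b(\mathcal I)=\operatorname{add}(\mathcal N)$ and $\mathfrak d(\mathcal I)=\operatorname{cof}(\mathcal N)$.

We use two classical theorems about Polish spaces $U,V$.

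* **Montgomery** [Ke, 22.22]. If $B\subseteq U\times V$ is $\mathbf\Sigma^0_\alpha$, then $\{u:B_u\text{ is nonmeager}\}$ is $\mathbf\Sigma^0_\alpha$.
* **Lusin–Novikov** [Ke, 18.10]. A Borel subset of $U\times V$ with countable vertical sections is a countable union of graphs of Borel functions with Borel domains.

## 2. Proof of Theorem A

Like [Kw], we use the idea of Katětov and of Debs and Saint Raymond [DSR] that long iterated limits obstruct Borel separation. The new point is that a *nonmeager* set of generators of an iterated Fubini ideal already gives this obstruction. Such a set can be dominated by $\mathfrak b$ generators.

Fix an ideal $\mathcal I$ on $\omega$.

### 2.1. A Polish group

Give $[\omega]^{<\omega}$ the discrete topology and the operation $\triangle$ of symmetric difference. Let $G$ be the Polish group $([\omega]^{<\omega})^{\omega^{<\omega}}$. Let $G_0$ be its countable dense subgroup of finitely supported elements. Inclusion between elements of $G$ is coordinatewise.

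Enumerate $\omega^{<\omega}$ as $(t_j)_{j\in\omega}$. For $h\in\omega^\omega$, define $x_h\in G$ by
$$x_h(t_j)=\{m:m<\max_{i\le j}h(i)\}.$$
The following is a form of a standard fact (compare [BJ, §2.2]).

**Lemma 2.1.** If $H\subseteq\omega^\omega$ is $\le^*$-unbounded, then $\{x\in G:\exists h\in H\ x\subseteq x_h\}$ is nonmeager.

*Proof.* Regard elements of $G$ as sequences indexed by $j$. Let $U_0\supseteq U_1\supseteq\cdots$ be dense open sets. For each $n$ there are finitely many sequences of length $n$ whose entries are subsets of $n$. Extend each of them to a finite sequence whose cylinder lies in $U_n$. Choose $F(n)\in\omega$ so that all entries of these extensions are subsets of $F(n)$.

Take $h\in H$ with $h(n)\ge F(n)$ infinitely often. Given a finite sequence lying coordinatewise below $x_h$, choose such an $n$ exceeding its length and all numbers occurring in it. Pad the sequence with empty sets to length $n$, and pass to the chosen extension. The result still lies below $x_h$. Iterating gives $x\subseteq x_h$ in $\bigcap_nU_n$. ∎

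A *full tree* is a nonempty well-founded tree $T\subseteq\omega^{<\omega}$ such that, for each $t\in T$, either all or none of the sequences $t^\frown n$ are in $T$. Let $L(T)$ be its set of leaves. For $x\in G$, put
$$N_T(x)=\{l\in L(T):l(i)\in x(l{\restriction}i)\text{ for some }i<|l|\},$$
$$O_T(x)=\{l\in L(T):l(i)\in x(l{\restriction}i)\text{ for an odd number of }i<|l|\}.$$
Both maps $G\to\mathcal P(L(T))$ are continuous. Moreover $O_T(x)\subseteq N_T(x)$, and $O_T$ is a homomorphism for $\triangle$.

For $\varphi:\omega\to L(T)$, let
$$G_\varphi=\{x\in G:\varphi^{-1}[N_T(x)]\in\mathcal I\}.$$
This set is closed under coordinatewise subsets and finite unions, so it is a subgroup. Call $\varphi$ *large* if $G_\varphi$ is nonmeager and contains $G_0$. In that case $G_\varphi$ is nonmeager in every nonempty open set, because the $G_0$-translates of such a set cover $G$.

### 2.2. The obstruction

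**Proposition 2.2.** If $\mathcal I$ is Borel-separated, then there is a full tree $T$ for which no $\varphi:\omega\to L(T)$ is large.

*Proof.* Let $S\supseteq\mathcal I$ be a $\mathbf\Sigma^0_\alpha$ set disjoint from the dual filter. Choose a Borel set $C\subseteq2^\omega$ that is not $\mathbf\Pi^0_\alpha$.

There are a full tree $T$ and sets $C_t\subseteq2^\omega$, for $t\in T$, such that:

* $C_\emptyset=C$;
* $C_t$ is clopen when $t$ is a leaf;
* $1_{C_t}=\lim_n1_{C_{t^\frown n}}$ pointwise when $t$ is not a leaf.

Indeed, the class of sets with such a representation contains the clopen algebra and is closed under pointwise limits. By the monotone class theorem it contains all Borel sets.

Write $L=L(T)$ and $O=O_T$, and suppose that $\varphi:\omega\to L$ is large. Define
$$V=\bigl\{A\subseteq L:\{x\in G:\varphi^{-1}[A\triangle O(x)]\in S\}\text{ is nonmeager}\bigr\}.$$
This is a Vaught transform, and it is $\mathbf\Sigma^0_\alpha$ by Montgomery's theorem. Since $O$ is a homomorphism and translations preserve category, $V$ is invariant under $A\mapsto A\triangle O(y)$ for **every** $y\in G$.

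For $x\in G_\varphi$ we have $\varphi^{-1}[O(x)]\in\mathcal I$. Hence $\emptyset\in V$. For the same reason, the Borel set $\{x:\varphi^{-1}[L\triangle O(x)]\in S\}$ is disjoint from $G_\varphi$. It is therefore not comeager in any nonempty open set, so it is meager. Hence $L\notin V$. By invariance,
$$O(y)\in V\quad\text{and}\quad L\setminus O(y)\notin V\qquad\text{for all }y\in G.\tag{1}$$

For $z\in2^\omega$, put $A_z=\{l\in L:z\in C_l\}$. The map $z\mapsto A_z$ is continuous. For non-leaves $t\in T$, put
$$y_z(t)=\{n:1_{C_{t^\frown n}}(z)\ne1_{C_t}(z)\},$$
and put $y_z(t)=\emptyset$ for all other $t$. These sets are finite, so $y_z\in G$.

Counting the changes of $1_{C_t}(z)$ along the path to a leaf shows that $A_z=O(y_z)$ if $z\notin C$, and $A_z=L\setminus O(y_z)$ if $z\in C$. By (1), $C=\{z:A_z\notin V\}$. So $C$ is $\mathbf\Pi^0_\alpha$, a contradiction. ∎

### 2.3. Gluing

For a full tree $T\ne\{\emptyset\}$, let $T_n=\{t:n^\frown t\in T\}$. For $x\in G$, let $x^{(n)}(t)=x(n^\frown t)$.

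**Lemma 2.3.** Let $\varphi_n:\omega\to L(T_n)$ be given for each $n$, and put $K=\{x\in G:\forall n\ x^{(n)}\in G_{\varphi_n}\}$. There are functions $g_x\in\mathcal D_{\mathcal I}$, for $x\in K$, and maps $\varphi^f:\omega\to L(T)$, for $f\in\mathcal D_{\mathcal I}$, such that:

1. if $x\in K$ and $f\le_{\mathcal I}g_x$, then $x\in G_{\varphi^f}$;
2. $K\cap G_0\subseteq G_{\varphi^f}$.

*Proof.* For $x\in K$, put $E^x_n=\varphi_n^{-1}[N_{T_n}(x^{(n)})]\in\mathcal I$. Define
$$g_x(k)=\min\bigl(\{k\}\cup\{n:k\in E^x_{n+1}\}\bigr),\qquad \varphi^f(k)=f(k)^\frown\varphi_{f(k)}(k).$$
Since $\{g_x=n\}\subseteq\{n\}\cup E^x_{n+1}$, we have $g_x\in\mathcal D_{\mathcal I}$. Also
$$(\varphi^f)^{-1}[N_T(x)]=f^{-1}[x(\emptyset)]\cup\{k:k\in E^x_{f(k)}\}.$$
The first set on the right is in $\mathcal I$. The second is contained in $\{f=0\}\cup\{f>g_x\}$, which proves item 1. If $x\in G_0$, then almost all $E_n^x$ are empty, which proves item 2. ∎

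**Proof of Theorem A(1).** Suppose $\mathfrak b(\mathcal I)>\mathfrak b$. Fix an unbounded $H\subseteq\omega^\omega$ of size $\mathfrak b$. Let $B$ be the closure of $G_0\cup\{x_h:h\in H\}$ under the maps $x\mapsto x^{(n)}$. Then $|B|\le\mathfrak b$.

We show by induction on rank that every full tree $T$ admits $\varphi:\omega\to L(T)$ with $B\subseteq G_\varphi$. For $T=\{\emptyset\}$, the unique map has $G_\varphi=G$. Otherwise choose such maps $\varphi_n$ for the trees $T_n$, and apply Lemma 2.3. Then $B\subseteq K$. Since $|B|<\mathfrak b(\mathcal I)$, some $f\in\mathcal D_{\mathcal I}$ satisfies $f\le_{\mathcal I}g_x$ for all $x\in B$. The map $\varphi^f$ is as required.

All these maps are large by Lemma 2.1. This contradicts Proposition 2.2. ∎

**Proof of Theorem A(2).** We first show that some full tree admits no $\varphi$ with $G_\varphi=G$. For analytic $\mathcal I$, this follows from Proposition 2.2.

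For the other case, we construct for each $\alpha$ a full tree $T^\alpha$ and a map $\pi_\alpha:L(T^\alpha)\to\bigcup\mathrm{Fin}^\alpha$ such that the preimage of each member of $\mathrm{Fin}^\alpha$ is contained in some $N_{T^\alpha}(x)$.

* For $\alpha=1$, take $T^1=\omega^{\le1}$ and $\pi_1(\langle n\rangle)=n$.
* For $\alpha=\beta+1$, take $(T^\alpha)_n=T^\beta$ and $\pi_\alpha(n^\frown l)=(n,\pi_\beta(l))$.
* For limit $\alpha$, fix $\beta_n\nearrow\alpha$, and take $(T^\alpha)_n=T^{\beta_n}$ and $\pi_\alpha(n^\frown l)=(\beta_n,\pi_{\beta_n}(l))$.

In the last two cases, given a member of $\mathrm{Fin}^\alpha$, all but finitely many of the relevant sections belong to the corresponding lower ideals. Put the exceptional indices into $x(\emptyset)$, and choose the other $x^{(n)}$ by induction.

If $\varphi:\omega\to L(T^\alpha)$ has $G_\varphi=G$, then $\pi_\alpha\circ\varphi$ witnesses $\mathrm{Fin}^\alpha\le_K\mathcal I$. So in both cases there is a full tree with no such map.

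Take such a tree $T$ of least rank. Then $T\ne\{\emptyset\}$, and there are $\varphi_n:\omega\to L(T_n)$ with $G_{\varphi_n}=G$. Lemma 2.3 applies with $K=G$. We claim that $h\mapsto g_{x_h}$ is Tukey.

Otherwise, $\{h:f\le_{\mathcal I}g_{x_h}\}$ is unbounded for some $f\in\mathcal D_{\mathcal I}$. By Lemmas 2.1 and 2.3, $\varphi^f$ is large. The group $G_{\varphi^f}$ is a continuous preimage of $\mathcal I$, so it has the Baire property. Being nonmeager in every nonempty open set, it is comeager. A comeager subgroup meets each of its cosets, so $G_{\varphi^f}=G$. This contradicts the choice of $T$. ∎

## 3. Proof of Theorem B

We start from an independent family of functions, as in Shelah's ultrafilter construction [Sh1, VI.3]. In place of a recursion along a well-order, we build one ideal for each linear extension of $P$ and intersect these ideals.

### 3.1. The ideal

Let $Y=\omega^{2^\omega}$, with the product of the discrete topologies. For a finite partial function $s$ from $2^\omega$ to $\omega$, let $[s]=\{y\in Y:s\subseteq y\}$. The set $X$ of continuous functions $2^\omega\to\omega$ is countable and dense in $Y$. Our ideal will live on $X$.

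A set $U\subseteq Y$ *depends on* $Q\subseteq2^\omega$ if $y{\restriction}Q$ determines whether $y\in U$. For $A\subseteq X$, put $R(A)=\operatorname{int}\operatorname{cl}A$, computed in $Y$. For open $W$,
$$A\cap W\text{ is nowhere dense}\iff R(A)\cap W=\emptyset.\tag{2}$$

Each $R(A)$ depends on a countable set. Indeed, a maximal disjoint family of basic open subsets of $R(A)$ is countable, and $R(A)$ is the interior of the closure of its union.

Call a strict linear order $\prec$ on $2^\omega$ *admissible* if it contains $<$. We use the following extension fact.

**(E)** Every strict linear order $\prec_0$ on a set $Q\subseteq2^\omega$ that contains ${<}\cap Q^2$ extends to an admissible order.

To see this, note that ${<}\cup{\prec_0}$ has no cycle. In a cycle, each maximal run of $<$-steps would have endpoints in $Q$, and could be replaced by a $\prec_0$-step. Now extend the transitive closure to a linear order.

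Fix an admissible $\prec$. We define well-founded *codes* and their *values* inductively.

* The trivial code uses no coordinates and has value $Y$.
* Let $p\in P$ and $m\in\omega$. For $n\ge m$, let $c_n$ be a code with value $W_n$ that uses only coordinates $\prec p$. Then $(p,m,(c_n)_{n\ge m})$ is a code. It uses $p$ and the coordinates used by the $c_n$. Its value is
$$\bigcup_{n\ge m}\bigl([p\mapsto n]\cap W_n\bigr).\tag{3}$$

Let $\mathcal W_\prec(Q)$ be the set of values of codes that use only coordinates in $Q$.

**Lemma 3.1.**

1. Every $W\in\mathcal W_\prec(Q)$ is nonempty and open, and depends on $Q$.
2. $\mathcal W_\prec(Q)$ is closed under finite intersections.
3. If $U$ depends on $Q$ and is disjoint from a member of $\mathcal W_\prec(2^\omega)$, then it is disjoint from a member of $\mathcal W_\prec(Q)$.

*Proof.* Item 1 follows by induction. For nonemptiness, note that in (3) membership in $W_n$ is unaffected by the coordinate $p$.

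For item 2, induct on the natural sum of the ranks of codes for $W$ and $W'$. We may assume that both codes are nontrivial, with first coordinates $p'\preceq p$. If $p'=p$, then
$$W\cap W'=\bigcup_{n\ge\max(m,m')}[p\mapsto n]\cap(W_n\cap W_n').$$
If $p'\prec p$, then
$$W\cap W'=\bigcup_{n\ge m}[p\mapsto n]\cap(W_n\cap W').$$
In either case, the induction hypothesis puts the sets in parentheses in $\mathcal W_\prec(\{q\in Q:q\prec p\})$.

For item 3, we prove the following by induction. Given a code with value $W$, there is a code with value $W'$ such that:

* it uses only coordinates that lie in $Q$ and are used by the given code;
* every point of $W'$ agrees on $Q$ with some point of $W$.

This is clear for the trivial code. Let $W$ be as in (3), and obtain $W_n'$ from $W_n$ by induction. If $p\in Q$, take $W'=\bigcup_{n\ge m}[p\mapsto n]\cap W_n'$. If $p\notin Q$, take $W'=W_m'$. This works because changing coordinate $p$ to $m$ turns a point of $W_m$ into a point of $W$.

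If $U$ depends on $Q$ and misses $W$, then it misses $W'$. ∎

Define
$$\mathcal I_\prec=\{A\subseteq X:A\cap W\text{ is nowhere dense for some }W\in\mathcal W_\prec(2^\omega)\},$$
$$\mathcal I=\bigcap_{\prec\text{ admissible}}\mathcal I_\prec.$$
By Lemma 3.1(1,2), each $\mathcal I_\prec$ is a proper ideal containing the finite sets. Hence so is $\mathcal I$.

### 3.2. Its cofinal type

For $p\in P$, define $f_p:X\to\omega$ by $f_p(x)=x(p)$. For every admissible order, each set $\{y:y(p)\ge m\}$ is the value of a code. So $f_p\in\mathcal D_{\mathcal I}$.

If $p,q\in P$ and $p\prec q$, then $\{y:y(p)>y(q)\}$ is the value of a code with first coordinate $q$. So $\{f_p\le f_q\}\in\mathcal I_\prec$. It follows that $p<q$ implies $f_p\ge_{\mathcal I}f_q$.

Conversely, suppose $p\ne q$ and $p\not<q$. By (E), some admissible order has $q\prec p$. Then $\{f_q\le f_p\}\in\mathcal I_\prec$, so its complement is not in $\mathcal I$. Thus $f_p\not\ge_{\mathcal I}f_q$. We have shown that $p\mapsto f_p$ embeds $P$ into $\mathbb D(\mathcal I)$.

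To see that the image is cofinal, let $g\in\mathcal D_{\mathcal I}$ and put $A_n=\{g<n\}\in\mathcal I$. Choose a countable $Q$ on which all $R(A_n)$ depend. Choose $p\in P$ strictly above $Q\cap P$.

Let $\prec$ be admissible. By (2) and Lemma 3.1(3), there are $W_n\in\mathcal W_\prec(Q)$ with $A_n\cap W_n$ nowhere dense. Their codes use only coordinates in $Q\cap P$, and all of these are $\prec p$. So $W=\bigcup_n[p\mapsto n]\cap W_n$ is the value of a code. We have
$$\{g<f_p\}\cap W=\bigcup_n[p\mapsto n]\cap W_n\cap A_n.$$
This set is nowhere dense, because the sets $[p\mapsto n]$ form an open partition of $Y$. The choice of $p$ did not depend on $\prec$, so $f_p\le_{\mathcal I}g$.

### 3.3. Its complexity

**Lemma 3.2.** The relation $[s]\cap R(A)=\emptyset$ is Borel in $(A,s)$. There are Borel maps $e_i:\mathcal P(X)\to2^\omega$, for $i\in\omega$, such that for every $A$ the points $e_i(A)$ are distinct and $R(A)$ depends on $\{e_i(A):i\in\omega\}$.

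*Proof.* List the domain of each finite partial function in increasing lexicographic order. These functions then form an open subset of $\bigsqcup_l(2^\omega\times\omega)^l$, and hence a $\sigma$-compact Polish space.

For each $x\in X$, the condition $x\in[u]$ is clopen in $u$, since $x$ is continuous. Therefore
$$[s]\not\subseteq R(A)\iff\exists u\,(s\subseteq u\text{ and }[u]\cap A=\emptyset)$$
defines the projection of a closed subset of a $\sigma$-compact space. So this relation is $F_\sigma$.

Let $M$ be the set of pairs $(A,s)$ such that $[s]\subseteq R(A)$ and no proper subfunction of $s$ has this property. Then $M$ is Borel, and
$$R(A)=\bigcup\{[s]:(A,s)\in M\}.$$
If $R(A)$ depends on $Q$ and $[s]\subseteq R(A)$, then $[s{\restriction}Q]\subseteq R(A)$. So $(A,s)\in M$ implies $\operatorname{dom}s\subseteq Q$. Since $Q$ can be taken countable, $M$ has countable sections.

By Lusin–Novikov, countably many Borel partial functions $s_k(A)$ enumerate these sections. Now $[s]\cap R(A)=\emptyset$ says that $s$ is incompatible with every defined $s_k(A)$, which is a Borel condition. To obtain the $e_i(A)$, list the points of the domains of the $s_k(A)$ together with a fixed countably infinite set, and delete repetitions. ∎

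Assume now that $P$ and $<$ are coanalytic. Let $\Sigma$ be the countable set of finite partial functions from $\omega$ to $\omega$. For $\sigma\in\Sigma$, put
$$[\sigma]_A=\{y\in Y:y(e_i(A))=\sigma(i)\text{ for all }i\in\operatorname{dom}\sigma\}.$$

Call a strict linear order $\lhd$ on $\omega$ *$A$-admissible* if $e_i(A)<e_j(A)$ implies $i\lhd j$. Call $Z\subseteq\Sigma$ *$(A,\lhd)$-closed* if the following hold.

* If $[\sigma]_A\cap R(A)=\emptyset$, then $\sigma\in Z$.
* If $i$ is $\lhd$-below every element of $\operatorname{dom}\sigma$, $e_i(A)\in P$, and $\sigma\cup\{(i,n)\}\in Z$ for almost all $n$, then $\sigma\in Z$.

Both notions are analytic in $(A,\lhd,Z)$. Indeed, each is a countable conjunction of implications with coanalytic hypotheses and Borel conclusions. So it suffices to prove
$$A\in\mathcal I\iff\emptyset\in Z\text{ for every $A$-admissible $\lhd$ and every $(A,\lhd)$-closed }Z.\tag{4}$$

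By (E), the $A$-admissible orders are exactly those induced by admissible orders through $i\mapsto e_i(A)$. Fix an admissible $\prec$ and its induced order $\lhd$. Put
$$Q_\sigma=\{e_i(A):i\lhd j\text{ for all }j\in\operatorname{dom}\sigma\},$$
$$Z_0=\{\sigma:[\sigma]_A\cap W\cap R(A)=\emptyset\text{ for some }W\in\mathcal W_\prec(Q_\sigma)\}.$$
The two rules for forming codes show that $Z_0$ satisfies the two closure conditions. Induction on the code of $W$, simultaneously for all $\sigma$, shows that $Z_0$ is contained in every $(A,\lhd)$-closed set.

Finally, $R(A)$ depends on $Q_\emptyset$. By (2) and Lemma 3.1(3), $\emptyset\in Z_0$ if and only if $A\in\mathcal I_\prec$. This proves (4) and completes the proof of Theorem B. ∎

## 4. Proof of Theorem C

For part 2, apply Theorem B to the set of codes of countable well-orders, compared by order type. This is a coanalytic $\sigma$-directed order of cofinality $\aleph_1$.

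For part 1, we need a Borel order whose additivity can exceed $\mathfrak d$.

### 4.1. The order

Let $\mathcal S_k$ be the set of sequences $S$ with $S(n)\subseteq\{0,\dots,2^n-1\}$ and $|S(n)|\le(n+2)^k$ for all $n$. Put $\mathcal S=\bigcup_k\mathcal S_k$ and $P=\mathcal S^\omega$. Write $p\sqsubseteq q$ if each $p_i$ is coordinatewise contained in some $q_j$. Let $p<q$ mean that $p\sqsubseteq q$ and $q\not\sqsubseteq p$. This is a Borel strict partial order.

Countably many elements of $P$ can be merged into a $\sqsubseteq$-upper bound $q$. Choose distinct $n_j$ with $|q_j(n_j)|<2^{n_j}$. Then choose $S\in\mathcal S_0$ with $S(n_j)\not\subseteq q_j(n_j)$ for all $j$. Adding $S$ to $q$ gives a strict upper bound. So $P$ is $\sigma$-directed.

Identify $P$ with a Borel subset of $2^\omega$. Theorem B gives a coanalytic ideal $\mathcal I$ with $\mathfrak b(\mathcal I)=\operatorname{add}(P)$. Consider the following statement.

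**(Loc)** For every sequence of finite nonempty sets $b(n)$ and every $F\subseteq\prod_nb(n)$ of size at most $\aleph_1$, there are $\psi(n)\in[b(n)]^{\le n}$ such that each $x\in F$ satisfies $x(n)\in\psi(n)$ for almost all $n$.

Statement (Loc) implies $\operatorname{add}(P)>\aleph_1$. To see this, let $F\subseteq\mathcal S$ be the set of entries of $\aleph_1$ given elements of $P$. Each $\mathcal S_k$ is a product of finite sets, so (Loc) gives a sequence $\psi_k$ for $F\cap\mathcal S_k$. The sequence $S_k(n)=\bigcup\psi_k(n)$ belongs to $\mathcal S_{k+1}$. Every member of $F$ is contained in a finite modification of some $S_k$. These modifications form a countable subset of $\mathcal S$, and an enumeration of them gives an upper bound.

It remains to obtain (Loc) together with $\mathfrak d=\aleph_1$ and $\mathfrak c\le\aleph_2$.

### 4.2. The model

We use a tree forcing of the kind studied by Rosłanowski and Shelah [RS]. No novelty is claimed for this forcing; we include the argument for completeness.

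Fix positive integers $b(n)$. A family $\mathcal A\subseteq[b(n)]^{\le n}$ is *$k$-covering* if every subset of $b(n)$ of size at most $k$ is contained in a member of $\mathcal A$. In particular, $0$-covering means nonempty.

$(*)$ If $\mathcal A_0\cup\mathcal A_1$ is $(k+l)$-covering and $\mathcal A_0$ is not $k$-covering, then $\mathcal A_1$ is $l$-covering.

Indeed, fix a set $u$ of size at most $k$ contained in no member of $\mathcal A_0$. For $|v|\le l$, any member containing $u\cup v$ lies in $\mathcal A_1$.

Consider nonempty trees $T\subseteq\bigcup_n\prod_{i<n}[b(i)]^{\le i}$ without terminal nodes. Call a node $t$ *$k$-covering* in $T$ if $\{a:t^\frown a\in T\}$ is $k$-covering. Let $\mathbb Q_b$ consist of the trees in which, for every $k$, almost all nodes are $k$-covering. Order it by inclusion. Write $T[t]$ for the subtree of nodes comparable with $t$.

Let $T\in\mathbb Q_b$ and $x\in\prod_nb(n)$. For large $N$, the nodes $t\in T$ with $x(n)\in t(n)$ whenever $N\le n<|t|$ form a condition, since retained $(k+1)$-covering nodes remain $k$-covering. Thus the generic branch $\psi$ satisfies $x(n)\in\psi(n)$ for almost all $n$, for every ground-model $x\in\prod_n b(n)$.

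**Lemma 4.1.** $\mathbb Q_b$ is proper and $\omega^\omega$-bounding.

*Proof.* Let $D$ be dense open, and suppose all nodes of $T$ of length at least $N$ are $k$-covering. We claim that there is a condition $T'\subseteq T$ such that:

* $T'$ and $T$ have the same nodes of length at most $N$;
* all nodes of $T'$ of length at least $N$ are $k$-covering;
* $T'[s]\in D$ for all sufficiently long $s\in T'$.

Call $t\in T$ of length at least $N$ *good* if there is a condition $R\subseteq T[t]$ in which all nodes $s\supseteq t$ are $k$-covering and $R[s]\in D$ for all sufficiently long $s\in R$. Otherwise call $t$ *bad*. If the good successors of $t$ form a $k$-covering family, then the finite union of their witnesses shows that $t$ is good.

Suppose $t$ is bad. By $(*)$, starting at $t$ and repeatedly keeping only bad successors produces a condition. Extend it to $R\in D$. For sufficiently long $s\in R$, the condition $R[s]$ witnesses that $s$ is good, a contradiction. So all nodes of length $N$ are good. The union of their witnesses is the required $T'$.

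Now let $T^0$ and dense open sets $D_j$ be given, and put $N_0=0$. Obtain $T^{j+1}$ by applying the claim to $T^j,D_j,N_j$ with $k=j$. Choose $N_{j+1}>N_j$ so that every $s\in T^{j+1}$ of length at least $N_{j+1}$ is $(j+1)$-covering and satisfies $T^{j+1}[s]\in D_j$.

In $T^\infty=\bigcap_jT^j$, the nodes with length in $[N_j,N_{j+1})$ are $j$-covering. So $T^\infty$ is a condition. The finite set
$$\{T^{j+1}[s]:s\in T^{j+1},\ |s|=N_{j+1}\}\subseteq D_j$$
is predense below it. This gives the bounding property.

If the $D_j$ enumerate the dense open sets in a countable elementary submodel containing $b$ and $T^0$, then each $T^j$ can be chosen in that model. In that case $T^\infty$ is generic for the model, which gives properness. ∎

Start with GCH. Iterate the forcings $\mathbb Q_b$ with countable support for $\omega_2$ steps, using each ground-model $b$ cofinally often. The standard iteration theorems ([Sh2, Chapters III and VI]; [BJ, Chapter 6]) show that the iteration is proper, $\omega^\omega$-bounding and $\aleph_2$-c.c. They also show that it forces $\mathfrak c\le\aleph_2$, and that every set of $\aleph_1$ reals appears at an intermediate stage.

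In the extension, $\mathfrak d=\aleph_1$. Every $b$ is bounded by a ground-model function, so (Loc) holds. Hence $\mathfrak b(\mathcal I)=\mathfrak c=\aleph_2$ for the ideal of §4.1, as defined in the extension. ∎

## 5. Proof of Theorem D

Let $\mathcal J$ be an ideal on $\omega$. For $k\in\omega$ and $B\subseteq\omega$, put
$$Z(k,B)=\{s\in\omega^{<\omega}:|s|<k,\text{ or }s(i)\in B\text{ for some }i<k\}.$$
These sets increase with $k$ and $B$. The subsets of the sets $Z(k,B)$ with $B\in\mathcal J$ form an ideal $\widetilde{\mathcal J}$ on $\omega^{<\omega}$. If $\mathcal J$ is $F_\sigma$, then $\widetilde{\mathcal J}$ is the projection of a $\sigma$-compact set, so it is $F_\sigma$.

Order $\mathcal J^\omega$ by declaring $\vec A\le\vec B$ if $A_n\subseteq B_n$ for almost all $n$.

**Proposition 5.1.** $\mathbb D(\widetilde{\mathcal J})$ and $\mathcal J^\omega$ are Tukey equivalent.

*Proof.* For each $f\in\mathcal D_{\widetilde{\mathcal J}}$, choose $k_n^f\in\omega$ and $B_n^f\in\mathcal J$ such that
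$$\{f\le n\}\subseteq Z(k_n^f,B_n^f),\qquad\{0,\dots,k_n^f-1\}\subseteq B_n^f.$$

For $\vec A\in\mathcal J^\omega$, let $g_{\vec A}(s)=\min\{n:s\in Z(n+1,A_n)\}$. Then $g_{\vec A}\in\mathcal D_{\widetilde{\mathcal J}}$. Suppose $\{f>g_{\vec A}\}\subseteq Z(k,B)$ with $B\in\mathcal J$. We claim that $A_n\subseteq B_n^f$ for $n\ge k$.

Otherwise take $n\ge k$ and $a\in A_n\setminus B_n^f$. Choose $s$ of length greater than $\max(n,k_n^f)$, with $s(n)=a$ and all other entries outside $B\cup B_n^f$. Then $g_{\vec A}(s)\le n<f(s)$, but $s\notin Z(k,B)$. This is a contradiction. So $\vec A\mapsto g_{\vec A}$ is Tukey.

For the reverse reduction, let $\vec C\in\mathcal J^\omega$. Put
$$c_n=n+\min(\omega\setminus C_n),\qquad h(s)=\min\{n:s\in Z(c_n,C_n)\}.$$
Then $h\in\mathcal D_{\widetilde{\mathcal J}}$. If $B_n^f\subseteq C_n$, then $k_n^f\le c_n$, so $\{f=n\}\subseteq\{h\le n\}$. Thus $\vec B^f\le\vec C$ implies $h\le_{\widetilde{\mathcal J}}f$. So $f\mapsto\vec B^f$ is Tukey. ∎

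If $\mathcal J$ is a P-ideal, then $\mathcal J^\omega$ is Tukey equivalent to $(\mathcal J,\subseteq^*)\times(\omega^\omega,\le^*)$. The following two maps witness this, where each integer is identified with its set of predecessors.

* Send $\vec A$ to a pair $(A,h)$ with $A_n\subseteq A\cup h(n)$ for all $n$. If this pair is below $(B,h')$, then $A_n\subseteq B\cup\max(n,h'(n))$ for almost all $n$.
* Send $(A,h)$ to $(A\cup h(n))_n$. Given $\vec C$, fix $C\in\mathcal J$ almost containing every $C_n$. If the image of $(A,h)$ is below $\vec C$, then $A\subseteq^*C$ and $h(n)\le\min(\omega\setminus C_n)$ for almost all $n$.

Now let $\mathcal J=\{A:\sum_{n\in A}1/(n+1)<\infty\}$. This is an $F_\sigma$ P-ideal. It is known that $(\mathcal J,\subseteq^*)$ has additivity $\operatorname{add}(\mathcal N)$ and cofinality $\operatorname{cof}(\mathcal N)$ (see [HH], [Hr]). Therefore the $F_\sigma$ ideal $\widetilde{\mathcal J}$ satisfies
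$$\mathfrak b(\widetilde{\mathcal J})=\min\{\operatorname{add}(\mathcal N),\mathfrak b\}=\operatorname{add}(\mathcal N),\qquad\mathfrak d(\widetilde{\mathcal J})=\max\{\operatorname{cof}(\mathcal N),\mathfrak d\}=\operatorname{cof}(\mathcal N).$$
This proves Theorem D. ∎
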